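# Global solution of the two-fold nonholonomic DNLS hierarchy for arbitrary square integrable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the initial value problem for Kundu's two-fold hierarchy of nonholonomic deformations of the derivative nonlinear Schrödinger (DNLS) equation. Every member, with any order of deformation and any continuous boundary values of the perturbing functions, defines a global continuous flow on $L^2(\mathbb R)$. No smallness or spectral assumption is made. For Schwartz data, the deformation of order $2n$ has a classical solution exactly when $n$ nonlinear moments vanish, and this solution is unique and global. The Lenells–Fokas equation is globally well posed in its scaling-critical space. The $L^2$ topology is sharp at low frequency: continuity fails in every homogeneous Sobolev space of positive order.

## I. INTRODUCTION

Nonholonomic deformations attracted attention when Kupershmidt [1] interpreted a sixth-order KdV equation as KdV driven by a source that obeys a differential constraint. Kundu [2] carried the construction over to the Kaup–Newell (KN) spectral problem [3]. He obtained a hierarchy labelled by two even integers, $N_+$ for the dispersion and $N_-$ for the deformation. He located the Lenells–Fokas (LF) equation [4] in it, and found accelerating solitons by changing the time dependence of the spectral data. The algebraic structure and special solutions were developed further in [5–7].

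Much less is known about general initial data. Without deformation, the DNLS equation is globally well posed in $H^{1/2}$ [8], and by the work of Harrop-Griffiths, Killip, Ntekoume and Vişan [9,10] in the critical space $L^2$. Higher undeformed flows are treated in [11,12]. Among the deformed equations, the only one for which we know a general global theorem on the line is the LF equation. There Li, Cheng and Fan [14], extending [13], allow all data in the weighted space $H^3\cap H^{2,1}$. We know of no such theorem for the deformed DNLS equation, or for any $N_-\ge4$.

The deformation creates two difficulties. The dispersion law has a pole at zero frequency, so long waves travel arbitrarily fast. Also, the constraints are first-order equations with boundary conditions at both infinities, so they may have no solution. We obtain the following results.

1. All members of the hierarchy combine into one continuous group action on $L^2(\mathbb R)$ (Theorem 1).
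2. Classical solutions exist for exactly those Schwartz data that satisfy $N_-/2$ moment conditions. They are global, and these data are dense in $L^2$ (Theorem 2). Each member is therefore globally well posed in $L^2$ in the sense of [10]: its solution map has a unique continuous extension.
3. The LF equation has a unique global distributional solution for every initial value $u_x\in L^2$ (Theorem 3).
4. With a deformation present, $L^2$ cannot be replaced by $\dot H^\sigma$ for any $\sigma>0$ (Theorem 4).

Several of our tools come from earlier work. Approximation by flows built from the diagonal Green's function is due to Killip and Vişan [15]. Integrable flows are described through Weyl functions and holomorphic transfer matrices by Remling, Kotani and their coworkers [16,17], and Zhang [18] uses such matrices to prove uniqueness. Lemma 2 is a variant of Carleman's theorem [19]. The step on which our proof turns is to run a weak limit backwards and apply Liouville's theorem. This excludes loss of mass to zero frequency, to infinite frequency and to spatial infinity in one argument.

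Sec. II collects the spectral estimates, and Sec. III constructs the flows. Sec. IV classifies the data that have classical solutions. Sec. V treats the deformed DNLS and LF equations, and Sec. VI treats solitons and sharpness. Sec. VII contains concluding remarks.

## II. KN SPECTRAL PROBLEM FOR SQUARE INTEGRABLE FIELDS

We write $z=\lambda^2$, $\Sigma=\mathbb R\cup i\mathbb R$, $\mathbb C^*=\mathbb C\setminus\{0\}$ and $s=|\mathrm{Im}\,z|/|z|$. The $L^2(\mathbb R)$ norm is $\|\cdot\|$. A *ray* is a ray from the origin that is not contained in $\Sigma$. The constants $C,K$ may change from line to line.

The space-Lax operator is
$$U_q=-iz\sigma_3+\lambda Q,\qquad Q=q\sigma^++\epsilon\bar q\sigma^-,\qquad \epsilon=\pm1. \tag{1}$$
It has the symmetries
$$F(-\lambda)=\sigma_3F(\lambda)\sigma_3,\qquad F(\bar\lambda)=\Lambda\overline{F(\lambda)}\Lambda^{-1},\qquad \Lambda=\sigma^++\epsilon\sigma^-. \tag{2}$$

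### A. The Jost matrix

For $\lambda\notin\Sigma$, let $M_q(x,\lambda)$ solve
$$M_x=U_qM+izM\sigma_3. \tag{3}$$
For $\mathrm{Im}\,z>0$ we require the first column to tend to $(1,0)^T$ at $-\infty$ and the second to $(0,1)^T$ at $+\infty$. For $\mathrm{Im}\,z<0$ the two ends are interchanged. Put
$$a_q=\det M_q,\qquad S_q=M_q\sigma_3M_q^{-1}.$$
Then $a_q$ is independent of $x$, $S_x=[U_q,S]$, and both $M_q$ and $iS_q$ satisfy (2). The following estimates are of a standard type; compare [8].

**Lemma 1.** *Let $q\in L^2$.*

*(i) $M_q$ is holomorphic off $\Sigma$, and $|M_q|\le e^{K/s}$ with $K$ depending only on a bound for $\|q\|$. Its off-diagonal entries have $L^2$ norm at most $e^{K/s}/|\lambda|$. In these norms $M_q$ is Lipschitz in $q$ on bounded sets, with constants of the same form. Its limits at the two ends of the line are $\mathrm{diag}(1,a_q)$ and $\mathrm{diag}(a_q,1)$.*

*(ii) Along a ray, $M_q\to\mathbf 1$ as $\lambda\to0$, while $|a_q|\to1$ and $S_q\to\sigma_3$ as $\lambda\to\infty$. The convergence is uniform in $x$ and on compact sets of $q$.*

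*(iii) Every solution of (3) that is bounded in $x$ equals $M_q\Delta$, where $\Delta$ is diagonal, independent of $x$, and obeys the same bound.*

*Proof.* We treat the first column for $\mathrm{Im}\,z>0$; the other cases are the same. It satisfies
$$\phi_1=1+\lambda\int_{-\infty}^xq\phi_2\,dy,\qquad \phi_2=\epsilon\lambda\int_{-\infty}^xe^{2iz(x-y)}\bar q\phi_1\,dy. \tag{4}$$
Eliminating $\phi_2$ gives a Volterra equation. Its integral term is at most $\int_{-\infty}^xk(y)\sup_{y'\le y}|\phi_1(y')|\,dy$, where
$$k(y)=|z||q(y)|\int_{-\infty}^ye^{-2(y-y')\mathrm{Im}\,z}|q(y')|\,dy',\qquad \int k\le\frac{\|q\|^2}{2s}.$$
Iteration gives $|\phi_1|\le e^{\|q\|^2/2s}$. It also gives the Lipschitz bound, since the terms of the series are multilinear in $q,\bar q$. By Young's inequality,
$$|\phi_2|\le\frac{\|q\|\sup|\phi_1|}{2\sqrt s},\qquad \|\phi_2\|\le\frac{\|q\|\sup|\phi_1|}{2s|\lambda|}.$$
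As a convolution of two $L^2$ functions, $\phi_2$ vanishes at both ends. This proves (i).

By the Lipschitz bound, it suffices to prove (ii) for $q\in C_c^\infty$. The limit at $0$ is then immediate from (4). At infinity $\phi_2=O(\lambda^{-1})$, and integration by parts gives $\lambda\phi_2=\frac{i\epsilon}2\bar q\phi_1+O(z^{-1})$. Hence $\phi_1\to\exp(\frac{i\epsilon}2\int_{-\infty}^x|q|^2)$, and (ii) follows.

The Wronskian of two solutions of the same column equation is a multiple of $e^{\pm2izx}$. It must vanish if both are bounded. The normalization of $M_q$ then gives (iii). ∎

### B. Schwartz fields

For Schwartz $q$ and $\lambda\in\Sigma$, let $\Psi_\pm$ solve $\Psi_x=U_q\Psi$ with $\Psi_\pm\sim e^{-izx\sigma_3}$ as $x\to\pm\infty$. Write $\Psi_-=\Psi_+T$ and $b=T_{21}$, so that $T_{12}(\lambda)=\epsilon\overline{b(\bar\lambda)}$. We use these standard facts of direct scattering (see [3] and [8, Sec. 2.1]):

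- $\Psi_\pm$ is smooth on each axis, and $\Psi_\pm e^{izx\sigma_3}-\mathbf 1$ decays rapidly, with its $\lambda$-derivatives, as $x\to\pm\infty$.
- $M_q$ is continuous up to $\Sigma$ from each quadrant, and $|a_q|\to1$ at $0$ and $\infty$ uniformly in the closed quadrants.
- $b/\lambda$ is a smooth, rapidly decreasing function of $z\in\mathbb R$.

### C. A bound across the continuous spectrum

**Lemma 2.** *Let $F$ be holomorphic in the annulus $e^{-2}\rho<|\lambda|<e^2\rho$, and let $a$ be holomorphic there off $\Sigma$. Suppose that $|a|,|aF|\le e^{K/s}$, and that $|a|\ge\frac12$ where $s=1$. Then $|F|\le C$ on $|\lambda|=\rho$, with $C$ depending only on $K$.*

*Proof.* In the variable $w=\log(\lambda/\rho)$, the set $\Sigma$ consists of the lines $\mathrm{Im}\,w\in\frac\pi2\mathbb Z$. Let $|\mathrm{Re}\,w|\le1$, and let $d>0$ be the distance from $w$ to these lines. Take the circle of radius $\pi/4-d/2$ centred at the nearest point of the midline of the strip containing $w$.

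On this circle $s\ge d/2$. Thus $2K/d-\log|a|$ is nonnegative there and dominates $\log|F|$. Its mean is at most $2K/d+\log2$, because $\log|a|$ is subharmonic. The Poisson kernel at $w$ is at most $\pi/d$. Therefore
$$\log|F(w)|\le K_1d^{-2},\qquad K_1=K_1(K).$$

Now take the rhombus with vertices $\pm1$ and angle $\pi/4$ at these vertices. Inside it, $\mathrm{Re}\,(w\pm1)^{-2}\ge|w\pm1|^{-2}/\sqrt2$. On its boundary, $d=\sin(\pi/8)\min|w\pm1|$. Hence
$$F(w)\exp\{-10K_1[(w-1)^{-2}+(w+1)^{-2}]\}$$
is continuous on the closed rhombus and has modulus at most $1$ on its boundary. The maximum principle bounds $F$ on the short diagonal. The other lines are treated in the same way, and the first estimate covers the rest of $\mathrm{Re}\,w=0$. ∎

## III. THE TWO-FOLD HIERARCHY AS A GROUP ACTION ON $L^2$

### A. The deformed equations

Let $N_+=2m$ and $N_-=2n$. Let $c_j(t)$ be real continuous functions, and put
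$$\omega(t,\lambda)=\sum_{j=-n}^mc_j(t)z^j,\qquad \theta(t)=\int_0^t\omega\,dt'.$$
The hierarchy of [2] is
$$U_t-V_x+[U,V]=0,\qquad V=\sum_{j=-2n}^{2m}\lambda^jV_j(x,t),\qquad V\to-i\omega\sigma_3\ \text{ as }x\to\pm\infty, \tag{5}$$
where $V$ is traceless and satisfies (2). In components,
$$V_{j,x}=[Q,V_{j-1}]-i[\sigma_3,V_{j-2}]\qquad(j\ne1), \tag{6}$$
$$Q_t=V_{1,x}-[Q,V_0]+i[\sigma_3,V_{-1}]. \tag{7}$$
For $j\ge2$, equations (6) give the usual differential polynomials of the KN hierarchy. For $j\le0$ they are the nonholonomic constraints on the perturbing matrices $G^{(l)}=-iV_{-l}$.

A *solution* on a compact interval $I\ni0$ has $q\in C(I;L^2)$ and $V_j\in L^1(I;C[-R,R])$ for every $R$. It satisfies (5) in distributions, with the boundary condition in $L^1(I)$. It is *classical* if $q,q_t,V,V_x$ are continuous and the boundary condition holds uniformly in $t$.

### B. Linked fields

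Let $\Omega$ be $\mathbb C^*$ with at most finitely many points off $\Sigma$ removed. Let $\theta$ be holomorphic in $\Omega$, even, and real on $\Sigma$. For $q,p\in L^2$ we write $q\xrightarrow{\theta}p$ if $a_p=a_q$ and
$$X=M_p\,e^{-i\theta\sigma_3}M_q^{-1} \tag{8}$$
extends holomorphically to $\Omega$. Then $\det X=1$ and
$$X_x=U_pX-XU_q. \tag{9}$$

Conversely, suppose that $X$ is holomorphic in $\Omega$, has determinant $1$, and solves (9). Suppose also that $X\to e^{-i\theta\sigma_3}$ as $x\to\pm\infty$, for a dense set of $\lambda$. Then $XM_qe^{i\theta\sigma_3}=M_p$ by Lemma 1, so $q\xrightarrow{\theta}p$.

**Lemma 3.** *Let $Y$ be holomorphic in $\mathbb C^*$, solve (9), and satisfy $\det Y=1$ and $|YM_q|\le e^{K/s}$. Then $Y$ is constant and $|p|=|q|$. If $q\xrightarrow{0}p$ with $\Omega=\mathbb C^*$, then $p=q$.*

*Proof.* We have $a_qY=(YM_q)\,\mathrm{adj}\,M_q$. By Lemma 1(ii), Lemma 2 applies to the entries of $Y$ for all small and all large $\rho$, with a single $K$. So $Y$ is independent of $\lambda$ by Liouville's theorem. The powers of $\lambda$ in (9) now give $Y_x=0$ and $PY=YQ$, where $P$ is the matrix $Q$ formed from $p$. Since $Q^2=\epsilon|q|^2$, we get $|p|=|q|$. If $Y=M_pM_q^{-1}$, the limit $\lambda\to0$ shows that $Y=\mathbf 1$. ∎

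**Lemma 4.** *Every solution of (5) satisfies $q(0)\xrightarrow{\theta(t)}q(t)$. The same holds when $V$ and $\omega$ are rational in $\lambda$ with fixed poles off $\Sigma$.*

*Proof.* Define $X$ by $X_t=VX$ and $X|_{t=0}=\mathbf 1$. It is holomorphic wherever $V$ is, has determinant $1$, and tends to $e^{-i\theta(t)\sigma_3}$ at both ends. It remains to check (9).

Mollify $U,V$ in $x$ at scale $\delta$, and define $X^\delta$ from $V^\delta$. The curvature of the mollified pair is $F^\delta=[U^\delta,V^\delta]-[U,V]^\delta$, which tends to zero in $L^1(I;L^2_{\rm loc})$. The matrix $E=X^\delta_x-U^\delta(t)X^\delta+X^\delta U^\delta(0)$ satisfies
$$E_t=V^\delta E-F^\delta X^\delta,\qquad E|_{t=0}=0.$$
So $E\to0$ in $L^2_{\rm loc}$. Since $X^\delta\to X$ locally uniformly, (9) follows. ∎

### C. Rational approximation

Let $L=4(m+n+1)$ and $0<h<1$. Define
$$\Pi_hF(\lambda)=\frac1L\Big(\sum_{\mu^L=-h^L}-\sum_{\mu^L=-h^{-L}}\Big)\frac{\lambda\,F(\mu)}{\lambda-\mu}. \tag{10}$$
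The nodes $\mu$ lie on finitely many fixed rays. They are invariant under $\mu\to-\mu$ and $\mu\to\bar\mu$.

By the geometric series, the first term of (10) maps $\mu^{-j}$ to $\lambda^{-j}/(1+(h/\lambda)^L)$ for $0\le j\le2n$. The second term, with its sign, maps $\mu^j$ to $\lambda^j/(1+(h\lambda)^L)$ for $1\le j\le2m$. Suppose that, along these rays,
$$F=\sum_{j=-2n}^0f_j\lambda^j+O(|\lambda|^{1/2})\ \text{ at }0,\qquad F=\sum_{j=1}^{2m}f_j\lambda^j+O(1)\ \text{ at }\infty.$$
Then, locally uniformly in $\mathbb C^*$ as $h\to0$,
$$\Pi_hF=\sum_{j=-2n}^{2m}f_j\lambda^j+O(h^{1/2}). \tag{11}$$
In particular $\omega_h=\Pi_h\omega$ tends to $\omega$. It is even and real on $\Sigma$.

Take the time-Lax operator
$$V^h=-i\Pi_h(\omega S_q)=\sum_\mu\kappa_\mu\frac{\lambda}{\lambda-\mu}S_q(\mu),\qquad \kappa_\mu=\mp\frac iL\omega(t,\mu).$$
By (2), $A=\sum\kappa_\mu S_q(\mu)$ is diagonal and $B=\sum\mu\kappa_\mu S_q(\mu)$ is off-diagonal. Both are fixed by $Z\mapsto\Lambda\bar Z\Lambda^{-1}$. Since $U(\mu)-U(\lambda)=(\lambda-\mu)(i(\lambda+\mu)\sigma_3-Q)$, flatness of $(U,V^h)$ is equivalent to
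$$Q_t=i[\sigma_3,B]-[Q,A]. \tag{12}$$
By Lemma 1, this is an ordinary differential equation in $L^2$. Its right side is bounded and Lipschitz wherever $\|q\|$ and the values $1/|a_q(\mu)|$ at the nodes are bounded.

For given $q_0$ and small $h$, $a_{q_0}$ does not vanish at the nodes. Lemma 4 shows that $a_q$ is conserved. Moreover $A_x=[Q,B]$, so
$$\partial_t\,\mathrm{tr}\,Q^2=-2i\,\partial_x\mathrm{tr}(\sigma_3A).$$
The limits of $A$ at the two ends agree, so $\|q\|$ is conserved too. Therefore (12) has a global solution $q^h(t)$. It has norm $\|q_0\|$ and is linked to $q_0$ by $\int_0^t\omega_h\,dt'$.

### D. The global flows

Let $\mathcal A$ be the additive group of real Laurent series in $z$ that converge on $\mathbb C^*$, with the topology of locally uniform convergence. For $\theta\in\mathcal A$ we always take $\Omega=\mathbb C^*$.

**Theorem 1.** *For each $\theta\in\mathcal A$ and $q\in L^2$ there is exactly one $p=\Phi_\theta q\in L^2$ with $q\xrightarrow{\theta}p$. The map $\Phi:\mathcal A\times L^2\to L^2$ is jointly continuous, preserves $\|q\|$ and $a_q$, and satisfies $\Phi_{\theta+\theta'}=\Phi_\theta\Phi_{\theta'}$. Every solution of (5) is given by $q(t)=\Phi_{\theta(t)}q(0)$.*

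*Proof.* Links can be composed and inverted by multiplying and inverting the matrices (8). Uniqueness therefore follows from Lemma 3. Once existence is known, the group law and, by Lemma 4, the last statement follow as well.

An *approximating sequence* for $(q,\theta)$ is a sequence of links $q_k\xrightarrow{\theta_k}p_k$ such that $\|p_k\|=\|q_k\|$, $q_k\to q$ in $L^2$, and $\theta_k\to\theta$ locally uniformly. The points excluded from $\Omega_k$ must leave every compact subset of $\mathbb C^*$.

*Step 1: weak limits.* Take such a sequence, with matrices $X_k$. For each sufficiently small or large $\rho$, Lemmas 1 and 2 bound $X_k$ on $|\lambda|=\rho$, uniformly in $x$ and in large $k$. By the maximum principle, $X_k$ is bounded on compact subsets of $\mathbb C^*$. By (9), it is also bounded in $H^1_{\rm loc}$ in $x$.

Along a subsequence, $X_k\to X$ locally uniformly in $(x,\lambda)$, and $p_k\rightharpoonup p$ weakly with $\|p\|\le\|q\|$. The limit $X$ is holomorphic in $\mathbb C^*$, has determinant $1$, and solves (9). Thus $XM_qe^{i\theta\sigma_3}=\lim M_{p_k}$ solves (3) for $p$ and is bounded by $e^{K/s}$. Lemma 1(iii) gives
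$$XM_q=M_p\,\Delta\,e^{-i\theta\sigma_3},\qquad \Delta\ \text{diagonal},\quad|\Delta|\le e^{K/s}. \tag{13}$$

*Step 2: no mass is lost.* Suppose that $(p,-\theta)$ also has an approximating sequence. Step 1 then gives $q',X',\Delta'$ with
$$\|q'\|\le\|p\|,\qquad X'M_p=M_{q'}\Delta'e^{i\theta\sigma_3}.$$
When we combine this with (13), the exponentials cancel:
$$X'XM_q=M_{q'}\Delta'\Delta.$$
Lemma 3 applies to $Y=X'X$ and gives $\|q'\|=\|q\|$. Hence $\|p\|=\|q\|$, and $p_k\to p$ strongly. It follows that $M_{p_k}\to M_p$, so $\Delta=\mathbf 1$ and $q\xrightarrow{\theta}p$.

*Step 3: conclusion.* If $\theta$ is a Laurent polynomial, Sec. III C with $\omega=\pm\theta$ and $t=1$ supplies approximating sequences for every field. Steps 1 and 2 then construct $\Phi_\theta$ and show that it preserves the norm. For general $\theta$, its truncations $\theta_k$ give the approximating sequences $q\xrightarrow{\theta_k}\Phi_{\theta_k}q$, and the same steps apply.

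By uniqueness, every approximating sequence now satisfies $p_k\to\Phi_\theta q$ in $L^2$. This proves joint continuity. ∎

## IV. CLASSIFICATION OF THE DATA WITH CLASSICAL SOLUTIONS

We now show that $\Phi$ solves (5), constraints included. The relevant condition on a Schwartz field $q_0$ is
$$b(\lambda)=O(\lambda^{2n+1})\qquad(\lambda\to0). \tag{14}$$
Since $b/\lambda$ is smooth in $z$, this amounts to $n$ complex equations.

**Theorem 2.** *Let $q_0$ be a Schwartz function.*

*(a) If (14) holds, then $q(t)=\Phi_{\theta(t)}q_0$ is a classical solution of (5) for all $t\in\mathbb R$. For every $k\ge0$,*
$$|\partial_x^kq|\le C_k,\qquad |\partial_x^kV_j|\le C_k\max_l|c_l(t)|,$$
*where $C_k$ depends only on $q_0,m,n,k$.*

*(b) If $c_{-n}(0)\ne0$ and a classical solution exists on some time interval, then (14) holds.*

*(c) The fields satisfying (14) are dense in $L^2$.*

### A. Construction of the perturbing functions

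Assume (14). Let $\mathcal O$ be the set of all $p$ with $\|p\|=\|q_0\|$ that are linked to $q_0$ by some $\theta$, poles being allowed. It contains every $q(t)$ and every $q^h(t)$.

**Lemma 5.** *Along each ray, uniformly in $x$ and $p\in\mathcal O$, and for every $k$,*
$$\begin{aligned}S_p&=\sum_{j=0}^{2n}S^0_j\lambda^j+O(|\lambda|^{2n+1/2})&&(\lambda\to0),\\ S_p&=\sum_{j=0}^kS^\infty_j\lambda^{-j}+O(|\lambda|^{-k-1/2})&&(\lambda\to\infty).\end{aligned} \tag{15}$$
*The coefficients are uniformly bounded and do not depend on the ray.*

*Proof.* Write $a=a_p=a_{q_0}$. Put $N_p=M_p\,\mathrm{diag}(1/a,1)$ for $\mathrm{Im}\,z>0$ and $N_p=M_p\,\mathrm{diag}(1,1/a)$ for $\mathrm{Im}\,z<0$. Then $\det N_p=1$ and $S_p=N_p\sigma_3N_p^{-1}$.

Take $r$ so small that $|a|\ge\frac12$ for $|\lambda|\le r$, and let $\Sigma_r=\Sigma\cap\{0<|\lambda|<r\}$. Since $N_p=XN_{q_0}e^{i\theta\sigma_3}$, it has continuous boundary values $N^\pm_p$ on $\Sigma_r$ from $\pm\mathrm{Im}\,z>0$. The relation $\Psi_-=\Psi_+T$ gives $N_p^-=N_p^+J$, where
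$$J=e^{-i(zx+\theta)\sigma_3}\begin{pmatrix}1&0\\-b/T_{11}&1\end{pmatrix}\begin{pmatrix}1&T_{12}/T_{22}\\0&1\end{pmatrix}e^{i(zx+\theta)\sigma_3}.$$
The phase is real on $\Sigma$. Hence $|J-\mathbf 1|\le C|\lambda|^{2n+1}$, independently of $x$ and $\theta$.

We remove this jump with the usual singular integral equation [20]. Orient $\Sigma_r$ with $\mathrm{Im}\,z>0$ on the left. Let $\mathcal C$ be the Cauchy integral over $\Sigma_r$. Its boundary value $\mathcal C_-$ is bounded on $L^2$, uniformly in $r$. For small fixed $r$, a Neumann series solves
$$\nu=\mathbf 1+\mathcal C_-((J-\mathbf 1)\nu),\qquad \|\nu\|_{L^2(\Sigma_r)}\le Cr^{1/2}.$$
Then $R=\mathbf 1+\mathcal C((J-\mathbf 1)\nu)$ satisfies $R^+=JR^-$. With $f(\xi)=\xi^{-2n-1}(J-\mathbf 1)\nu$, expansion of the Cauchy kernel gives
$$R=\mathbf 1+\sum_{j=0}^{2n}\frac{\lambda^j}{2\pi i}\int_{\Sigma_r}\xi^{2n-j}f\,d\xi+\lambda^{2n+1}\mathcal Cf.$$
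By the Cauchy–Schwarz inequality, $|\mathcal Cf|\le C(s|\lambda|)^{-1/2}$, and the constant term is $\mathbf 1+O(r)$. So $R$ and $R^{-1}$ have expansions of the first type in (15).

The product $H=N_pR$ has no jump. By Morera's theorem it is holomorphic in $0<|\lambda|<r$, and there $|H|\le e^{K/s}$. Lemma 2 with $a=1$ bounds it uniformly for $|\lambda|\le e^{-2}r$. Its singularity at $0$ is therefore removable, and its Taylor coefficients are uniformly bounded. The first expansion follows from $N_p=HR^{-1}$.

The second expansion follows in the same way after $\lambda\to1/\lambda$, because $b$ decays faster than any power. ∎

*Proof of Theorem 2(a).* Multiply the expansions (15) by $-i\omega$. Let $V[p,t]$ be the sum of the nonpositive powers from the first and the positive powers from the second. By (11),
$$V^h[p,t]=V[p,t]+O(h^{1/2}),$$
uniformly in $x$ and $p\in\mathcal O$, and locally uniformly in $t$ and $\lambda$.

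By Lemma 1, $V^h[p,t]+i\omega_h\sigma_3$ is continuous in $(p,t)$ with values in $C_0(\mathbb R)$. The same is therefore true of $V[p,t]+i\omega\sigma_3$. The proof of Theorem 1 shows that $q^h(t)\to q(t)$ in $L^2$. Dominated convergence in the flatness condition now gives (5) with $V=V[q(t),t]$, including the boundary condition.

For regularity, insert the second expansion into the integrated form of $S_x=[U,S]$. Since $S_0^\infty=\sigma_3$, we find
$$S_1^\infty=iQ,\qquad \partial_xS^\infty_j=[Q,S^\infty_{j+1}]-i[\sigma_3,S^\infty_{j+2}].$$
By induction, all $x$-derivatives of all $S_j^\infty$ are uniformly bounded. This gives the bounds for $q$ and for $V_j$ with $j\ge1$. Equations (6) give them for $j\le0$. By interpolation these derivatives are continuous in $(x,t)$, and (7) shows that $q_t$ is continuous. ∎

### B. Necessity and density

*Proof of Theorem 2(b).* At $t=0$ put $W=\lambda^{2n}\sum_{j\le0}\lambda^jV_j$. We compute with Taylor polynomials in $\lambda$ modulo $\lambda^{2n+1}$. The constraints say that $W_x=[U,W]$, so $W_\pm=\Psi_\pm^{-1}W\Psi_\pm$ is independent of $x$. By Sec. II B,
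$$W-e^{-izx\sigma_3}W_\pm e^{izx\sigma_3}\to0\qquad(x\to\pm\infty).$$
The subtracted term is a polynomial in $x$. It has a finite limit, so it is constant. Hence both $W_\pm$ equal the boundary value of $W$, namely
$$-i\big(c_{-n}(0)+\dots+c_0(0)z^n\big)\sigma_3.$$
The scalar factor is invertible, and $TW_-=W_+T$. Thus $[\sigma_3,T]=0$ modulo $\lambda^{2n+1}$, which is (14). ∎

*Proof of Theorem 2(c).* Let $q\in C_c^\infty$. Choose an $n$-dimensional complex subspace of $C_c^\infty(1,2)$ on which the moments $\int x^jf\,dx$, $0\le j<n$, are independent. For $f$ in this subspace and small $\delta>0$, the function $\delta f(\delta^2x)$ has norm $\|f\|$ and is supported to the right of $q$. The scattering matrix of $q+\delta f(\delta^2x)$ at $\lambda=\delta\kappa$ is
$$T_f(\kappa)\,T_q(\delta\kappa).$$

Its lower left entry is odd in $\kappa$. The coefficients of $\kappa,\kappa^3,\dots,\kappa^{2n-1}$ are smooth in $(f,\delta)$ and vanish at $(0,0)$. There the derivative of the entry with respect to $f$ is $\epsilon\kappa\int\bar fe^{-2i\kappa^2x}dx$, so the derivative of these $n$ coefficients is invertible. The implicit function theorem gives $f=f(\delta)\to0$ for which they all vanish. ∎

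## V. THE DEFORMED DNLS AND LENELLS–FOKAS EQUATIONS

### A. The lowest deformations

For $n=1$, the constraints are solved by a potential $u$ with $u_x=q$:
$$V_{-2}=-ic_{-1}\sigma_3,\quad V_{-1}=2ic_{-1}(u\sigma^+-\epsilon\bar u\sigma^-),\quad V_0=-i(c_0+2\epsilon c_{-1}|u|^2)\sigma_3.$$
With $m=2$, equation (7) becomes the deformed DNLS equation
$$q_t=\tfrac12c_2(iq_x+\epsilon|q|^2q)_x+c_1q_x-2ic_0q-4c_{-1}(u+i\epsilon|u|^2q). \tag{16}$$
We have read the coefficients off the Lax pair. Some signs and factors of $i$ differ from those printed in [2].

To make (14) explicit, note that $\chi=(\Psi_-)_{12}/(\Psi_-)_{22}$ satisfies $\chi_x=\lambda q-2iz\chi-\epsilon\lambda\bar q\chi^2$. Its Taylor coefficients in $\lambda$ are found by successive integration from $-\infty$. Condition (14) says that the first $n$ odd coefficients also vanish at $+\infty$. The first two conditions are
$$\int q_0\,dx=0,\qquad \int\big(u_0+i\epsilon|u_0|^2u_{0,x}\big)\,dx=0,$$
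where $u_0=\int_{-\infty}^xq_0$. So (16) has a global classical solution for every Schwartz $u_0$. The deformations with $N_-=4$ proposed in [2] require exactly one more condition.

### B. The LF equation in its critical space

For $\omega=1/z$ we obtain the LF equation in light-cone form,
$$u_{xt}+4(u+i\epsilon|u|^2u_x)=0. \tag{17}$$
The terms with $c_1$ and $c_0$ are restored by a translation and a phase rotation. The symmetry $u\mapsto\kappa^{-1/2}u(\kappa x,t/\kappa)$ preserves $\|u_x\|$, so this norm is critical.

**Theorem 3.** *Let $q_0\in L^2$ and $I=[t_1,t_2]\ni0$ with $t_1<t_2$. Equation (17) has exactly one distributional solution with*
$$u\in C_0(\mathbb R_x;L^2(I)),\qquad u_x\in C(I;L^2(\mathbb R)),\qquad u_x(0)=q_0.$$
*It depends continuously on $q_0$ in both spaces, and $\sup_x\int_I|u|^2dt\le\frac14\|q_0\|^2$.*

*Proof.* A function in this class lies in $L^2(I;C[-R,R])$ for every $R$. The matrices $V_j$ above therefore define a solution of (5). By Theorem 1, $u_x=\Phi_{t/z}q_0$, and the decay in $x$ determines $u$. This proves uniqueness.

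For existence, take Schwartz data of mean zero converging to $q_0$, and let $u_k$ be the classical solutions given by Theorem 2. Then $q_k=\partial_xu_k$ converges in $C(I;L^2)$. Equation (17) gives $\partial_t|q_k|^2=-4\partial_x|u_k|^2$, so
$$4\int_I|u_k(x,t)|^2dt=\int_{-\infty}^x\big(|q_k(y,t_1)|^2-|q_k(y,t_2)|^2\big)\,dy. \tag{18}$$
By convergence in $L^2$ and conservation of the norm, the right side is small for $|x|\ge R$, uniformly in $k$, when $R$ is large. For $|x|\le R$ we use $u_k(x)=u_k(-R)+\int_{-R}^xq_k$. It follows that $u_k$ is Cauchy in $C_0(\mathbb R;L^2(I))$, and hence in each $L^2(I;C[-R,R])$.

The cubic term then converges in $L^1(I;L^2_{\rm loc})$. So the limit satisfies (17) and (18), which gives the stated bound. Applying the same argument to any convergent sequence of $L^2$ data proves continuity. ∎

## VI. ACCELERATING SOLITONS AND SHARPNESS OF THE $L^2$ TOPOLOGY

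### A. Boundary control of the discrete data

If $a_q(\mu)=0$, the columns of $M_qe^{-izx\sigma_3}$ at $\lambda=\mu$ satisfy $\psi_1=\gamma\psi_2$ for a constant $\gamma\neq0$. By (8),
$$\gamma(t)=e^{2i\theta(t,\mu)}\gamma(0).$$
This is the rule that produces the accelerating solitons of [2]. It now holds for every $L^2$ field, in the presence of radiation and of any number of eigenvalues.

A real polynomial of degree $2N-1$ in $1/z$ can take arbitrary values at $N$ distinct eigenvalues in the first quadrant. Hence, for $N_-\ge4N-2$, the boundary values $c_0(t),\dots,c_{-n}(t)$ can steer the corresponding $N$ constants $\log\gamma$ along any prescribed $C^1$ paths from their initial values.

### B. Phase shift caused by a wide soliton

**Theorem 4.** *Let $\theta$ be a real Laurent polynomial in $z$ with a pole of order $n\ge1$ at $z=0$, and let $q$ be Schwartz. There is an $L^2$-bounded family $q_\delta$ such that, as $\delta\to0$ and for one choice of sign,*
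$$q_\delta\to q\ \text{ in }\dot H^\sigma\text{ for all }\sigma>0,\qquad \Phi_\theta q_\delta\to e^{\pm i\pi/n}\,\Phi_\theta q\ \text{ in }L^2_{\rm loc}.$$

*Proof.* We add a soliton at $\mu=\delta e^{i\pi/4n}$ by the known Darboux transformation of the KN problem [21,22]. Given a nonzero solution of $\eta_x=U_q(\mu)\eta$, put $\zeta=\mu|\eta_1|^2-\epsilon\bar\mu|\eta_2|^2$, which never vanishes, and
$$D=\begin{pmatrix}1+zd&\lambda g\\ \epsilon\lambda\bar g&1+z\bar d\end{pmatrix},\qquad d=-\frac{\bar\zeta}{\delta^2\zeta},\qquad g=\frac{\epsilon(\bar\mu^2-\mu^2)\eta_1\bar\eta_2}{\delta^2\zeta}.$$
Then $D$ satisfies (2), $D(\mu)\eta=0$, and $\det D=(1-z/\mu^2)(1-z/\bar\mu^2)$. Hence $(D_x+DU_q)D^{-1}$ has no poles. Its behaviour at $0$ and $\infty$ shows that it equals $U_{\tilde q}$, with
$$\tilde q=(dq+2ig)/\bar d=\Gamma q+\delta f,\qquad \Gamma=(\bar\zeta/\zeta)^2. \tag{19}$$
Here $\Gamma$ and $f$ are smooth functions of $[\eta]=[\eta_1:\eta_2]\in\mathbb{CP}^1$ that do not depend on $\delta$. The function $f$ vanishes at the two points $[1:0]$ and $[0:1]$.

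Let $p=\Phi_\theta q$, with matrix $X$. Transform $q$ and $p$ into $q_\delta$ and $p_\delta$ using
$$\eta=M_q(\mu)e^{-i\mu^2x\sigma_3}\binom11,\qquad \eta'=X(\mu)\eta=M_p(\mu)e^{-i(\mu^2x+\theta(\mu))\sigma_3}\binom11.$$
For small $\delta$, both Jost matrices are uniformly close to $\mathbf 1$. Therefore
$$\frac{|\eta_1\eta_2|}{|\eta|^2}\le C\big(e^{-2|x\,\mathrm{Im}\,\mu^2|}+|(M_q)_{12}|+|(M_q)_{21}|\big), \tag{20}$$
and likewise for $\eta'$ with a translated exponential. The right side has $L^2$ norm $O(1/\delta)$. So $q_\delta$ and $p_\delta$ are bounded in $L^2$.

Let $D'$ be the Darboux matrix of $\eta'$. The matrix $D'XD^{-1}$ has no pole at $\mu$, since $X(\mu)$ maps $\ker D(\mu)$ to $\ker D'(\mu)$. By (2) it is holomorphic in $\mathbb C^*$. It has determinant $1$ and solves (9) for $(q_\delta,p_\delta)$. At each end of the line, $D$ and $D'$ have the same diagonal limit. The converse statement in Sec. III B gives $p_\delta=\Phi_\theta q_\delta$.

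Fix $x$ and let $\delta\to0$. Since $|\mathrm{Im}\,\theta(\mu)|\to\infty$, the point $[\eta']$ tends to $[1:0]$ or $[0:1]$, where $\Gamma=e^{\mp i\pi/n}$. With (19), this gives the stated limit of $p_\delta$. On the other hand $[\eta]\to[1:1]$, where $\Gamma=1$.

As a function of $x$, the point $[\eta]$ moves with velocity $\delta^2Z+\delta(Z_1\mathrm{Re}\,q+Z_2\mathrm{Im}\,q)$. Here $Z,Z_1,Z_2$ are fixed smooth vector fields, and $Z$ vanishes at $[1:0]$ and $[0:1]$. Thus, for $k\ge1$,
$$\partial_x^k\Gamma=O(\delta),\qquad \partial_x^kf=\delta^{2k}Z^kf+O\Big(\delta\sum_{j<k}|\partial_x^jq|\Big).$$
The function $Z^kf$ is bounded by a multiple of (20). It follows that $(\Gamma-1)q\to0$ in every $H^k$, and that $\|\partial_x^k(\delta f)\|=O(\delta^2)$. Interpolation with the $L^2$ bound completes the proof. ∎

The added soliton has an amplitude that tends to zero, but its mass does not. The deformation sweeps it across the whole field in finite time, and it leaves a finite phase shift behind.

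## VII. CONCLUDING REMARKS

The prescription of [2] is to keep the spectral problem and change only the time dependence of the spectral data. Formula (8) makes this prescription exact for all square integrable fields, including those for which the usual scattering transform is not available. It gives global well-posedness for every pair $(N_+,N_-)$, and it also defines flows in which both orders are infinite.

The gauge map $q\mapsto q\exp(-\frac{i\epsilon}2\int_{-\infty}^x|q|^2)$ takes the DNLS equation to the Chen–Lee–Liu equation. It is a homeomorphism of $L^2$, so the continuous group action carries over to the gauge-related deformed Chen–Lee–Liu hierarchy.

For general $L^2$ data, the flow is the unique continuous extension of the classical one. We have constructed the perturbing functions themselves for the data of Theorem 2, and for all $L^2$ data in the LF case. We have not shown that they exist as distributions for all $L^2$ data in the other cases.
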